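\documentclass{amsart}
\usepackage{amssymb}

\title{Defining henselian valuations on imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Q}[Thm]{Question}
\newtheorem*{Rem}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\begin{abstract}
We characterize, in all characteristics, the henselian fields with a definable non-trivial henselian valuation, provided that the canonical henselian valuation has perfect residue field. The field itself may be imperfect, and no semi-perfectness is required in mixed characteristic. This extends theorems of Jahnke and Koenigsmann and of Ketelsen, Ramello and Szewczyk. Our conditions are sufficient for arbitrary fields, and we show that they cease to be necessary for imperfect residue fields. We also determine when parameters can be avoided. In residue characteristic $0$, this is possible exactly if the field is not elementarily equivalent to the residue field of its canonical henselian valuation.
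\end{abstract}

\maketitle

\section{Introduction}

A field is \emph{henselian} if it carries a non-trivial henselian valuation, and \emph{$t$-henselian} if it is elementarily equivalent to a henselian field. A valuation is \emph{definable} if its valuation ring is definable in the language of rings, possibly with parameters. This paper concerns the problem of deciding which henselian fields $K$ carry some definable, or some $\emptyset$-definable, non-trivial henselian valuation. Separably closed fields carry none and will be excluded. One looks for an answer in terms of the canonical henselian valuation $v_K$, its value group $v_KK$ and its residue field $Kv_K$ (see Section \ref{sec:prelim}).

Jahnke and Koenigsmann gave sufficient conditions for both kinds of definability \cite[Theorems A and B]{JK17}. For definitions with parameters, they showed that their conditions are necessary if $\ch(Kv_K)=0$ \cite[Corollary 6.1]{JK17}. Ketelsen, Ramello and Szewczyk \cite{KRS} found that defect is a further source of definable valuations. They extended the characterization to positive residue characteristic $p$, assuming that $K$ is perfect and, in mixed characteristic, that $\OO_{v_K}/p$ is semi-perfect. These assumptions let them work with Galois extensions of independent defect, and they also appear in the recent paper \cite{AHJKN}. In both cases, they force $Kv_K$ to be perfect. Parameter-free definitions in characteristic $0$ were studied further by Anscombe and Jahnke \cite{AJ18}.

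Our constructions rest on two observations. In Section \ref{sec:cuts}, we show that a definable set whose values are bounded below but have no minimum yields a definable coarsening. Applied to norm forms, this turns \emph{every} separable defect extension into a definable valuation, with no hypothesis on the type of the defect (Proposition \ref{prop:defect}). In Section \ref{sec:families}, we take unions and intersections of definable families of valuation rings. This moves definable henselian valuations between elementarily equivalent henselian fields (Proposition \ref{prop:transfer}).

In Section \ref{sec:par}, these are combined with the model theory of separably tame fields to give our main result:

\begin{ThmA}
Suppose that $K$ is henselian and not separably closed. Some non-trivial henselian valuation on $K$ is definable with a single parameter, unless
\begin{enumerate}
\item $Kv_K$ is $t$-henselian and not separably closed, \emph{and}
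\item every henselian valuation on every $L\equiv Kv_K$ is defectless and has divisible value group, \emph{and}
\item $v_K$ is separably defectless and $v_KK$ is divisible.
\end{enumerate}
If $Kv_K$ is perfect and $(1)$--$(3)$ hold, then no non-trivial henselian valuation on $K$ is definable.
\end{ThmA}

Under the assumptions of \cite{KRS}, this is a reformulation of the main theorem of that paper. For imperfect $K$, it is essential that (3) refers only to separable extensions (Example \ref{ex:insep}).

Section \ref{sec:nopar} deals with parameter-free definitions. As in \cite{AJ18}, we call $K$ \emph{elementarily henselian} if every $L\equiv K$ is henselian.

\begin{ThmB}
Suppose that $K$ is henselian and not separably closed. Each of the following is equivalent to the existence of a $\emptyset$-definable non-trivial henselian valuation on $K$.
\begin{enumerate}
\item In general: $K$ is elementarily henselian and carries a definable non-trivial henselian valuation.
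\item If $\ch(K)>0$ and $Kv_K$ is perfect: $K$ is elementarily henselian.
\item If $\ch(Kv_K)=0$: $K\not\equiv Kv_K$.
\end{enumerate}
\end{ThmB}

In characteristic $0$, part (1) is contained in \cite[Theorem 1.1]{AJ18}, which also gives the analogue of (2) for $\ch(Kv_K)=0$. Part (2) answers \cite[Question 5.6]{JK17} for the fields in question. Part (3) was proved in \cite[Corollary 5.3]{JK17} for fields with small absolute Galois group. By the Ax--Kochen/Ershov theorem, it can be read as $Kv_K((v_KK))\not\equiv Kv_K$, and so it completes \cite[Theorem A]{JK17} to a characterization in terms of value group and residue field. In mixed characteristic, parameters are never needed \cite[Theorem 1.1(B)]{AJ18}. Hence, both problems are settled whenever $Kv_K$ is perfect.

One would like the conditions in Theorem A to give a characterization for all fields. In the last section, we show that they do not:

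\begin{ThmC}
Let $p$ be a prime.
\begin{enumerate}
\item For every imperfect field $k$ of characteristic $p$, there are henselian defectless valued fields $(K,v)$, both of characteristic $p$ and of characteristic $0$, such that $Kv=k$, the group $vK$ is non-trivial and divisible, and $v$ is definable.
\item Both in equal characteristic $p$ and in mixed characteristic $(0,p)$, there is a field $K$ which satisfies $(1)$--$(3)$ of Theorem A, with $v_K$ even defectless, and which carries a $\emptyset$-definable non-trivial henselian valuation.
\end{enumerate}
\end{ThmC}

Thus, the second half of Theorem A fails over every imperfect residue field for which it is not vacuous. We do not obtain a substitute criterion for fields which satisfy (1)--(3) and have imperfect $Kv_K$; see Question \ref{q}.

\section{Henselian valuations and defect}\label{sec:prelim}

The valuation ring of $v$ is denoted by $\OO_v$ and its maximal ideal by $\mm_v$. If $u$ is a valuation on $Kv$, then $u\circ v$ is the composite valuation on $K$; it is henselian if and only if $u$ and $v$ are. Restrictions, and prolongations of henselian valuations, keep their names. Recall that the restriction of a henselian valuation to a relatively separably closed subfield is henselian. Our reference for valuation theory is \cite{EP05}.

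\subsection{The canonical henselian valuation}
We need the following properties of $v_K$ \cite[\S4.4]{EP05}. It is henselian, and it is non-trivial if $K$ is henselian and not separably closed. If some henselian valuation on $K$ has separably closed residue field, then so does $v_K$. Otherwise, all henselian valuations on $K$ are coarsenings of $v_K$, and $Kv_K$ is not henselian. Consequently, a henselian valuation whose residue field is neither henselian nor separably closed is equal to $v_K$.

\begin{Thm}[{see \cite[Theorem A]{JK17}, based on \cite{JK15,FJ15}}]\label{thm:JK}
If $K$ is henselian and not separably closed, and $Kv_K$ is separably closed or not $t$-henselian, then $K$ carries a $\emptyset$-definable non-trivial henselian valuation.
\end{Thm}

\subsection{$n$-henselian valuations}
We call a valuation $v$ on $K$ \emph{$n$-henselian} if all polynomials
$$X^m+X^{m-1}+a_{m-2}X^{m-2}+\dots+a_0 \qquad (2\le m\le n,\ a_i\in\mm_v)$$
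have a zero in $K$. This is a first-order property, and $v$ is henselian if and only if it is $n$-henselian for all $n$ \cite[Theorem 4.1.3]{EP05}. It passes to coarsenings of $v$ and to the valuations which $v$ induces on their residue fields. It also passes to the intersection of a chain of valuation rings, as the maximal ideal of the intersection is the union of the maximal ideals. The next lemma is a variant of a standard argument.

\begin{Lem}\label{lem:comp}
Let $u$ and $w$ be valuations on $K$ and $d\ge2$. If $w$ is $d$-henselian and some monic polynomial of degree $d$ over $Ku$ has no zero in $Ku$, then $u$ and $w$ are comparable.
\end{Lem}

\begin{proof}
Otherwise, $\OO_u\cap\OO_w\to Ku\times Kw$ is surjective \cite[Theorem 3.2.7]{EP05}. Choose a monic $g$ of degree $d$ over $\OO_u\cap\OO_w$ which reduces to the given polynomial over $Ku$ and to $X^d+X^{d-1}$ over $Kw$. Let $c\in\OO_w^\times$ be its coefficient at $X^{d-1}$. As $w$ is $d$-henselian, $c^{-d}g(cX)$ has a zero in $K$, and hence so does $g$. This zero lies in $\OO_u$, a contradiction.
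\end{proof}

\subsection{Defect}
A henselian valuation $v$ on $K$ is \emph{(separably) defectless} if $[F:K]=(vF:vK)[Fv:Kv]$ for all finite (separable) extensions $F/K$. It is convenient to name the combination of properties appearing in Theorem A.

\begin{Def}
A valuation $v$ on $K$ is \emph{(separably) residual} if it is henselian and (separably) defectless and $vK$ is divisible. In this case, $[Fv:Kv]=[F:K]$ for all finite (separable) $F/K$.
\end{Def}

For example, the power series valuation on $k((t^{\QQ}))$ is maximal and hence residual.

\begin{Lem}\label{lem:res}
Let $v$ be a valuation on $K$ and $u$ a valuation on $Kv$.
\begin{enumerate}
\item An ultrapower of $(K,v)$ is (separably) residual if and only if $(K,v)$ is.
\item If $v$ is separably residual and $u$ is residual, then $u\circ v$ is separably residual.
\item If $v$ is non-trivial and $u\circ v$ is separably residual, then $u$ is residual.
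\end{enumerate}
\end{Lem}

\begin{proof}
The (separable) extensions of degree $n$ of an ultrapower are the ultraproducts of (separable) extensions of degree $n$ of $K$, so (1) follows from \L o\'s's theorem. For (2), compute the residue degree in two steps.

In (3), $u$ is henselian, and its value group is convex in a divisible group and thus divisible. Any finite $k'/Kv$ is the residue extension of a separable $F/K$ of the same degree. Indeed, we may assume that $k'/Kv$ is simple and non-trivial. Lift the minimal polynomial of a generator to a monic polynomial over $\OO_v$ and, if the derivative of the lift vanishes, add $\varepsilon X$ with $0\ne\varepsilon\in\mm_v$. With $w=u\circ v$, we now get $[k'u:(Kv)u]=[Fw:Kw]=[F:K]=[k':Kv]$.
\end{proof}

\begin{Con}\label{con}
Let $v$ be a henselian valuation on $K$ with residue field $k$, and let $u$ be a henselian valuation on some $L\equiv k$. By the Keisler--Shelah theorem, there is an ultrafilter such that the corresponding ultrapowers $k^*$ and $L^*$ are isomorphic. We identify them and obtain the henselian valuation
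$$v':=u^*\circ v^*$$
on $K^*$. If $k$ is not henselian, then $u^*$ is trivial on the relatively algebraically closed subfield $k$ of $k^*$, and so $u^*$ has equal characteristic.
\end{Con}

\section{Defining coarsenings using cuts}\label{sec:cuts}

Throughout this section, $v$ is a henselian valuation on $K$ and $Kv$ is not algebraically closed. We start from a definable approximation to $\OO_v$. Sets of this kind go back to \cite{PZ78} and were used to define valuations in \cite{AK14,Feh15}.

\begin{Lem}\label{lem:B}
Let $f\in\OO_v[X]$ be monic of degree $d\ge2$ such that its reduction has no zero in $Kv$. Then
$$B_f(K):=\{x^{d-1}/f(x)\mid x\in K\}$$
satisfies $\mm_v\subseteq B_f(K)\subseteq\OO_v$.
\end{Lem}

\begin{proof}
The second inclusion follows from $v(f(x))=d\min\{0,v(x)\}$. Clearly $0\in B_f(K)$. For $0\neq z\in\mm_v$, the polynomial $z^df(Y/z)-Y^{d-1}$ reduces to $Y^d-Y^{d-1}$, so it has a zero $y\in K$. For $x=y/z$, we get $z=x^{d-1}/f(x)$.
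\end{proof}

For an $\OO_v$-submodule $I$ of $K$ with $0\ne I\ne K$, consider
$$\OO(I):=\{z\in K\mid zI\subseteq I\}.$$
This is a ring with $\OO_v\subseteq\OO(I)\subsetneq K$, hence the valuation ring of a non-trivial coarsening of $v$. If $I$ is definable, so is $\OO(I)$. Coarsenings attached to ideals coming from defect extensions are studied in \cite{KRS} and, in languages containing the valuation, in \cite{Kuh25}. The following proposition applies to arbitrary definable sets.

\begin{Prop}\label{prop:cut}
Let $S\subseteq K^\times$ be non-empty and definable. If $v(S)$ is bounded below and has no minimum, then some non-trivial coarsening of $v$ is definable. If, moreover, $v(S)$ is a coinitial subset of the positive part of $vK$, then $v$ is definable.
\end{Prop}

\begin{proof}
Take $f$ as in Lemma \ref{lem:B} and let $I:=\{sb\mid s\in S,\ b\in B_f(K)\}$. We claim that
$$I=\{x\in K\mid v(x)\ge v(s)\text{ for some }s\in S\}.$$
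The inclusion $\subseteq$ holds as $B_f(K)\subseteq\OO_v$. If $v(x)\ge v(s)$, choose $s'\in S$ with $v(s')<v(s)$; then $x/s'\in\mm_v\subseteq B_f(K)$. Hence, $I$ is a definable $\OO_v$-module with $0\neq I\ne K$, and $\OO(I)$ is as required. Under the additional assumption, $I=\mm_v$ and $\OO(I)=\OO_v$.
\end{proof}

\begin{Prop}\label{prop:defect}
If $v$ is not separably residual, then some non-trivial coarsening of $v$ is definable.
\end{Prop}

\begin{proof}
Assume that no non-trivial coarsening is definable. Then $vK$ is divisible by \cite[Proposition 4.2]{JK17}. Here is a short proof, using a formula from \cite{Hon14}. If $q$ is a prime and $v(t)\notin q\,vK$, then
$$\{x\in K\mid \exists y\ (y^q-y^{q-1}=tx^q)\}=\{x\in K\mid v(tx^q)>0\}.$$
Indeed, $\supseteq$ is Hensel's Lemma, $v(tx^q)$ is never $0$, and any negative value of $y^q-y^{q-1}$ lies in $q\,vK$. This set is a definable $\OO_v$-module different from $0$ and $K$, a contradiction.

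Now let $F/K$ be separable of degree $n$. We claim that for every $K$-subspace $W\subseteq F$ and every $\alpha\in F\setminus W$, the set $v(\alpha-W)$ has a maximum. Since the trace form is non-degenerate, there is some $c\in F$ with $\mathrm{Tr}_{F/K}(cW)=0$ and $\mathrm{Tr}_{F/K}(c\alpha)=1$. Conjugate elements have the same value, so for all $\beta\in W$,
$$0=v\big(\mathrm{Tr}_{F/K}(c(\alpha-\beta))\big)\ge v(c)+v(\alpha-\beta).$$
Thus, $v(\alpha-W)$ is bounded above. The set
$$S:=\{N_{F/K}(\alpha-\beta)^{-1}\mid\beta\in W\}$$
is definable in $K$, as the norm is a polynomial in the coordinates of $\beta$, and $v(S)=-n\cdot v(\alpha-W)$. The claim follows from Proposition \ref{prop:cut}.

By the claim, we can recursively choose a basis $b_1,\dots,b_n$ of $F$ such that $v(b_i)=\max v(b_i-W_i)$, where $W_i$ is the span of $b_1,\dots,b_{i-1}$. Then $v(b_i+\beta)=\min\{v(b_i),v(\beta)\}$ for all $\beta\in W_i$. By induction,
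$$v\Big(\sum_i c_ib_i\Big)=\min_i v(c_ib_i)\qquad\text{for all }c_i\in K.$$
As $vK$ is divisible, we have $vF=vK$ and may rescale so that all $v(b_i)=0$. The residues of the $b_i$ are then linearly independent over $Kv$, so $[Fv:Kv]=n$.
\end{proof}

\section{Definable families of valuations}\label{sec:families}

The idea of taking unions and intersections of definable families, and of combining this with the Omitting Types Theorem, is taken from \cite{AJ18}. We arrange the argument so that it does not depend on the characteristic.

Fix a formula $\phi(x,\bar y)$ and some $d\ge2$. For a field $L$, let $\FF(L)$ be the set of non-trivial $d$-henselian valuation rings of the form $\phi(L,\bar c)$ over whose residue field some monic polynomial of degree $d$ has no zero. Let $\FF_n(L)$ consist of the $n$-henselian members of $\FF(L)$. These families are $\emptyset$-definable, uniformly in $L$. By Lemma \ref{lem:comp}, \emph{$\FF(L)$ is a chain, and its members are comparable with all henselian valuation rings of $L$}. Any definable non-trivial henselian valuation ring whose residue field is not algebraically closed belongs to $\FF(L)$ for suitable $\phi$ and $d$.

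\begin{Prop}\label{prop:transfer}
Let $K$ be henselian and not separably closed, and let $0\ne t\in\mm_{v_K}$. If some $K'\equiv K$ carries a definable non-trivial henselian valuation, then $K$ carries a $\{t\}$-definable one.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:JK}, we may assume that no henselian valuation on $K'$ has separably closed residue field. Choose $\phi$ and $d$ such that $\FF(K')$ has a henselian member. Then $\FF_n(K)\neq\emptyset$ for all $n$.

If no member of $\FF(K)$ contains $t^{-1}$, then $\bigcup\FF(K)$ is a non-trivial $\emptyset$-definable valuation ring. It is $n$-henselian for all $n$, hence henselian. Otherwise, consider the members containing $t^{-1}$. They are not contained in $\OO_{v_K}$, so they contain it. Their intersection is a non-trivial $\{t\}$-definable henselian valuation ring.
\end{proof}

For $(K,v_K)$ of mixed characteristic $(0,p)$, the choice $t=p$ recovers the result of \cite{AJ18} that parameters are not needed.

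\begin{Prop}\label{prop:omit}
Suppose that $K$ is not separably closed and carries a definable non-trivial henselian valuation, but no $\emptyset$-definable one. Then:
\begin{enumerate}
\item There are $\emptyset$-definable $n$-henselian valuations $u_n$ on $K$, for $n\geq 1$, whose rings form an increasing chain with union $\OO_{v_K}$.
\item Every non-empty $\emptyset$-definable subset of $K$ meets $\OO_{v_K}$.
\item $K$ is not elementarily henselian.
\end{enumerate}
\end{Prop}

\begin{proof}
By Theorem \ref{thm:JK}, $Kv_K$ is not separably closed, so we can choose $\phi$ and $d$ such that $\FF(K)$ has a henselian member. For $L\equiv K$, put $\OO_n(L):=\bigcap\FF_n(L)$. These are non-trivial $n$-henselian valuation rings, increasing with $n$, and $\emptyset$-definable uniformly in $L$. By assumption, none of them is henselian. Each is comparable with every henselian valuation ring of $L$ and therefore contained in it. On the other hand, $\bigcup_n\OO_n(L)$ is henselian. Hence, this union is the smallest henselian valuation ring of $L$. For $L=K$, this proves (1).

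Suppose that $S\ne\emptyset$ is $\emptyset$-definable and disjoint from $\OO_{v_K}$. The members of $\FF(K)$ which meet $S$ contain $\OO_{v_K}$. If there are any, their intersection is a non-trivial $\emptyset$-definable henselian valuation ring. If there are none, then $\bigcup\FF(K)$ is such a ring. This contradiction proves (2).

By (1) and (2), the partial type $\{x\notin\OO_n\mid n\ge1\}$ is not isolated in the theory of $K$. Thus, some $L\equiv K$ omits it. Then $L=\bigcup_n\OO_n(L)$, so $L$ is not henselian.
\end{proof}

\section{Definitions with parameters}\label{sec:par}

\subsection{Separably tame fields}
A separably residual valued field with perfect residue field is \emph{separably tame} in the sense of \cite{Kuh16}, since all its finite separable extensions are unramified. In characteristic $0$, it is \emph{tame}. We use the following results.

\begin{Thm}\label{thm:AKE}
\leavevmode
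\begin{enumerate}
\item \textup{(\cite[Theorem 1.5]{Ans25}; see \cite{KP16} for finite imperfection degree.)} Two separably tame valued fields of equal characteristic are elementarily equivalent if their residue fields are, their value groups are, and their imperfection degrees are equal or both infinite.
\item \textup{(\cite[Lemma 3.7 and Theorem 1.4]{Kuh16}.)} Let $(M,v)$ be tame and $M_0$ a relatively algebraically closed subfield with $Mv/M_0v$ algebraic. Then $M_0$ is tame, $M_0v=Mv$, and $vM/vM_0$ is torsion-free. If $vM_0\preceq vM$, then $(M_0,v)\preceq(M,v)$.
\end{enumerate}
\end{Thm}

In equal characteristic $0$, part (1) is the Ax--Kochen/Ershov theorem. To apply it in characteristic $p$, we need fields of prescribed imperfection degree.

\begin{Lem}\label{lem:dense}
\leavevmode
\begin{enumerate}
\item Let $M$ be a perfect field of characteristic $p>0$ and of infinite transcendence degree, let $B\subseteq M$ generate $M$ as a field, and let $e\le\aleph_0$. There is a subfield $M_0$ of imperfection degree $e$ such that $M/M_0$ is purely inseparable and $M_0$ meets all sets $a+bB$ with $a\in M$, $b\in M^\times$.
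\item Let $u$ be a non-trivial residual valuation on a field $M$, and let $M_0$ be a dense and relatively separably closed subfield. Then $(M_0,u)$ is separably residual, with the same value group and residue field as $(M,u)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The transcendence degree of $M$ is $\kappa:=|M|$. List the sets $a+bB$ as $(U_\alpha)_{\alpha<\kappa}$. Each $U_\alpha$ generates a field of transcendence degree $\kappa$. Hence, we can recursively choose $r_\alpha\in U_\alpha$ and $r'_\alpha\in M$ such that all these elements are algebraically independent. Extend them to a transcendence basis $T$, and let $T_1$ consist of $e$ of the $r'_\alpha$. Let $P$ be the perfect hull of $\mathbb{F}_p(T\setminus T_1)$, and let $M_0$ be the relative separable closure of $P(T_1)$ in $M$. Then $T_1$ is a $p$-basis of $M_0$, and $M_0$ contains all $r_\alpha$.

(2) The field $(M_0,u)$ is henselian, and $M/M_0$ is immediate by density. A finite separable extension $F/M_0$ is linearly disjoint from $M/M_0$. Approximating coordinates shows that $F$ is dense in $FM$. Thus, $[Fu:M_0u]=[(FM)u:Mu]=[F:M_0]$.
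\end{proof}

For tame fields, the next statement is in \cite[\S3]{KRS}.

\begin{Prop}\label{prop:nodef}
If $(M,v)$ is separably residual and $Mv$ is perfect, then no non-trivial proper coarsening of $v$ is definable.
\end{Prop}

\begin{proof}
We may assume that $v$ is non-trivial. For a given formula, the existence of parameters with which it defines a non-trivial proper coarsening is a first-order property of $(M,v)$. So it suffices to find a valued field of rank $1$ which is elementarily equivalent to $(M,v)$.

In equal characteristic $0$, take $Mv((t^{\QQ}))$. In characteristic $p$, apply Lemma \ref{lem:dense} to the perfect field $Mv((t^{\QQ}))$, with $B$ its valuation ring. This gives separably tame fields with residue field $Mv$, value group $\QQ$ and any imperfection degree $e\le\aleph_0$. Theorem \ref{thm:AKE}(1) applies to one of them. In mixed characteristic $(0,p)$, let $T\subseteq\OO_v$ lift a transcendence basis of $Mv$, and let $M_0$ be the relative algebraic closure of $\QQ(T)$ in $M$. By Theorem \ref{thm:AKE}(2), $vM_0=\QQ\cdot v(p)$ and $(M_0,v)\preceq(M,v)$.
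\end{proof}

\subsection{The characterization}
In our terminology, the main theorem reads as follows.

\begin{ThmA}
Suppose that $K$ is henselian and not separably closed. Some non-trivial henselian valuation on $K$ is definable with a single parameter, unless
\begin{enumerate}
\item $Kv_K$ is $t$-henselian and not separably closed, \emph{and}
\item every henselian valuation on every $L\equiv Kv_K$ is residual, \emph{and}
\item $v_K$ is separably residual.
\end{enumerate}
If $Kv_K$ is perfect and $(1)$--$(3)$ hold, then no non-trivial henselian valuation on $K$ is definable.
\end{ThmA}

\begin{proof}
Write $v=v_K$ and $k=Kv_K$. Assume that no non-trivial henselian valuation on $K$ is definable with one parameter. By Proposition \ref{prop:transfer}, no field elementarily equivalent to $K$ carries a definable non-trivial henselian valuation. Theorem \ref{thm:JK} gives (1), and then Proposition \ref{prop:defect} gives (3). For (2), let $u$ be a henselian valuation on $L\equiv k$, and form $v'=u^*\circ v^*$ on $K^*$ as in Construction \ref{con}. By Theorem \ref{thm:JK}, $K^*v'$ is not separably closed. Hence, $v'$ is separably residual by Proposition \ref{prop:defect}. As $v^*$ is non-trivial, Lemma \ref{lem:res} shows that $u^*$, and thus $u$, is residual.

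Now assume that $k$ is perfect and that (1)--(3) hold. Choose a non-trivial residual valuation $u$ on some $L\equiv k$ and form $v'$ as before. By Lemma \ref{lem:res}, $v'$ is separably residual. Since $k$ is not henselian, $u^*$ has equal characteristic, so $K^*v'=k^*u^*$ is perfect. Suppose that $w$ is a definable non-trivial henselian valuation on $K$. By (1), $w$ coarsens $v$. Then $w^*$ is a definable non-trivial coarsening of $v^*$ and hence a proper coarsening of $v'$. This contradicts Proposition \ref{prop:nodef}.
\end{proof}

\begin{Rem}
The second half of the proof uses just one non-trivial residual valuation on one $L\equiv Kv_K$. Thus, for perfect $Kv_K$, conditions (1) and (2) may be replaced by: $Kv_K$ is not separably closed and is of \emph{divisible-tame type} in the sense of \cite{AJ18}, that is, elementarily equivalent to a field with a non-trivial tame valuation with divisible value group.
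\end{Rem}

\begin{Ex}\label{ex:insep}
\emph{Defect which does not yield a definable valuation.}
Let $k$ be a perfect field of characteristic $p$ which is not henselian and has the properties listed for $Kv_K$ in (1) and (2); see \cite[\S4]{AJ18} or Proposition \ref{prop:k}. By Lemma \ref{lem:dense}, $k((t^{\QQ}))$ has a dense, separably residual subfield $K$ of imperfection degree $1$. The power series valuation restricts to $v_K$. The extension $K^{1/p}/K$ is immediate of degree $p$, so $v_K$ is not defectless. Nevertheless, by Theorem A, no non-trivial henselian valuation on $K$ is definable.
\end{Ex}

\section{Definitions without parameters}\label{sec:nopar}

We now prove the second theorem of the introduction.

\begin{ThmB}
Suppose that $K$ is henselian and not separably closed. Each of the following is equivalent to the existence of a $\emptyset$-definable non-trivial henselian valuation on $K$.
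\begin{enumerate}
\item In general: $K$ is elementarily henselian and carries a definable non-trivial henselian valuation.
\item If $\ch(K)>0$ and $Kv_K$ is perfect: $K$ is elementarily henselian.
\item If $\ch(Kv_K)=0$: $K\not\equiv Kv_K$.
\end{enumerate}
\end{ThmB}

\begin{proof}
Write $v=v_K$ and $k=Kv_K$. A field with a $\emptyset$-definable non-trivial henselian valuation is elementarily henselian. It is not elementarily equivalent to $k$, since $k$ is either separably closed or not henselian. So all three conditions are necessary. We show that they are sufficient.

(1) This is Proposition \ref{prop:omit}(3).

(2) By (1), it suffices to assume that $K$ carries no definable non-trivial henselian valuation and to find a non-henselian field elementarily equivalent to $K$. By Theorem A, $k$ is $t$-henselian, not separably closed and not henselian. Moreover, Construction \ref{con} provides a non-trivial residual valuation $u^*$ on $k^*$, trivial on $k$, such that $v'=u^*\circ v^*$ is separably residual. The field $k$ has infinite transcendence degree, as otherwise it would be henselian by \cite[Lemma 3.5]{Koe04} (cf.\ the proof of \cite[Corollary 5.2]{JK17}).

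Choose a monic irreducible $f\in k[X]$ of degree at least $2$. It is separable and has no zero in $k^*$, so by Hensel's Lemma it has no zero in $k^*u^*$. Lemma \ref{lem:B} gives
$$\mm_{u^*}\subseteq B_f(k^*)\subseteq\OO_{u^*}.$$
In particular, each element of $k^*$ is a quotient of two elements of $B_f(k^*)$, and the same then holds in $k$. Let $e\le\aleph_0$ be the imperfection degree of $K$ if this is finite, and $\aleph_0$ otherwise. Apply Lemma \ref{lem:dense}(1) to $k$ and $B_f(k)$ to get a subfield $k_0$ of imperfection degree $e$. As $k/k_0$ is algebraic, $k_0$ is not henselian.

The ultrapower $k_0^*$ is relatively separably closed in $k^*$. It meets all sets $a+bB_f(k^*)$ with $b\neq0$, so it is dense in $(k^*,u^*)$. By Lemma \ref{lem:dense}(2), $(k_0^*,u^*)$ is separably residual with the perfect residue field $k^*u^*=K^*v'$. Theorem \ref{thm:AKE}(1) now gives $(k_0^*,u^*)\equiv(K^*,v')$, so $k_0\equiv K$.

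(3) Assume that $K$ carries no $\emptyset$-definable non-trivial henselian valuation. We show that $K\equiv k$. If $K$ carries no definable one either, we argue as in \cite[\S3]{AJ18}: Theorem A and Construction \ref{con} give henselian valued fields $(K^*,v')$ and $(k^*,u^*)$ with the same residue field of characteristic $0$ and with non-trivial divisible value groups, and the Ax--Kochen/Ershov theorem applies.

Otherwise, let $u_n$ be the valuations from Proposition \ref{prop:omit}, and let $\bar u_n$ be the valuation induced by $u_n$ on $k$. We claim that
$$\bar u_nk\preceq u_nK\qquad\text{as ordered abelian groups, for every }n.$$
Fix $n$ and write $G=u_nK$ and $\Delta=\bar u_nk$. For $m\ge n$, let $H_m$ be the convex subgroup of $G$ corresponding to $u_m$. Then $\Delta=\bigcup_m H_m$. By the Tarski--Vaught test, it suffices to show that every non-empty $Y\subseteq G$ which is definable in the ordered group $G$ with parameters from $\Delta$ meets $\Delta$. The parameters lie in some $H=H_m$. Let $\bar Y$ be the image of $Y$ in $G/H=u_mK$, and put
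$$S:=\{x\in K^\times\mid u_m(x)\in\bar Y\}.$$
This set is definable in $K$, and we show that it is $\emptyset$-definable.

Pass to an $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous $\tilde K\succeq K$, and mark the corresponding objects by a tilde. The group $\tilde H$ is $\aleph_1$-saturated, hence pure-injective, and it is pure in $\tilde G$. So it is a direct summand, and $\tilde G$ is the lexicographic product of $\tilde G/\tilde H$ and $\tilde H$. Every automorphism of the ordered group $\tilde G/\tilde H$ therefore lifts to an automorphism of $\tilde G$ fixing $\tilde H$ pointwise, and thus preserves the image of $\tilde Y$. Since $u_m$ is $\emptyset$-definable, each automorphism of $\tilde K$ induces an automorphism of $\tilde G/\tilde H$. Hence, $\tilde S$ is invariant under $\mathrm{Aut}(\tilde K)$, so $S$ is $\emptyset$-definable.

By Proposition \ref{prop:omit}(2), the non-empty $\emptyset$-definable set $\{x\in S\cup S^{-1}\mid u_m(x)\le0\}$ contains some $x\in\OO_v$. As $x^{-1}\in\OO_{u_m}\subseteq\OO_v$, we see that $S$ contains a unit of $\OO_v$. Thus, $\bar Y$ meets $\Delta/H$, and $Y$ meets $\Delta$. This proves the claim.

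Now take the ultraproducts of the $(K,u_n)$ and of the $(k,\bar u_n)$ with respect to a non-principal ultrafilter on $\mathbb{N}$. Both are henselian, as $u_n$ and $\bar u_n$ are $n$-henselian. They have the same residue field. It has characteristic $0$, because each prime is invertible in $\OO_v$ and hence in almost all $\OO_{u_n}$. By the claim, their value groups are elementarily equivalent. The Ax--Kochen/Ershov theorem yields $K\equiv k$.
\end{proof}

The assumption on the residue field is sometimes automatic:

\begin{Cor}
Let $K$ be henselian of characteristic $p>0$ and not separably closed. If $K$ has only finitely many Galois extensions of degree $p$, for example if its absolute Galois group is small, then $Kv_K$ is perfect. Hence, the characterizations in Theorems A and B\textup{(2)} apply to $K$.
\end{Cor}

\begin{proof}
Write $v=v_K$. Suppose that the residue of $a\in\OO_v$ is not a $p$th power. Then $v(x^p+az^p)=p\min\{v(x),v(z)\}$ for all $x,z\in K$, and hence
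\begin{equation}\label{eq:min}
v(x^p-x+az^p)=p\min\{v(x),v(z)\}\quad\text{whenever this minimum is negative.}
\end{equation}
So the additive map $K\to K/\{x^p-x\mid x\in K\}$ sending $z$ to the class of $az^p$ has its kernel inside $\OO_v$. As $K/\OO_v$ is infinite, $K$ has infinitely many Artin--Schreier extensions.
\end{proof}

\section{Imperfect residue fields}\label{sec:imp}

The proof of Theorem C has two parts. We first construct residual valuations, with any given imperfect residue field, to which Proposition \ref{prop:cut} applies. We then construct an imperfect residue field satisfying (1) and (2) of Theorem A. Both parts use the following lemma.

\begin{Lem}\label{lem:max}
Let $(E,v)$ be a valued field of characteristic $p$ with divisible value group. Assume that a subfield $k\subseteq\OO_v$ maps onto $Ev$ and that $E$ is the compositum $E^pk$. Then every maximal immediate algebraic extension $K$ of $E$ is residual and separable over $E$.
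\end{Lem}

\begin{proof}
Let $C$ be a $p$-basis of $k$. As $Kv=k$, the set $C$ remains $p$-independent in $K$. Since $E=E^p(C)$, it is a $p$-basis of $E$. Thus, $K/E$ is separable, and $K=K^pE=K^p(C)$. Any finite purely inseparable extension of $K$ therefore lies in a field $K(c_1^{1/p^r},\dots,c_s^{1/p^r})$ with distinct $c_i\in C$. For this field, degree and residue degree both equal $p^{rs}$. Hence, all finite purely inseparable extensions of $K$ are defectless. By \cite[Theorem 1.2]{Kuh10}, a valued field of characteristic $p$ with this property and without proper immediate separable algebraic extensions is henselian and defectless.
\end{proof}

\subsection{Defining residual valuations}
Kuhlmann \cite{Kuh01} showed that the image of an additive polynomial over a henselian defectless field need not contain optimal approximations; see also \cite{AK16}. The polynomial and the tower of $p$th roots below are modelled on his example. Our choice of exponents gives rank $1$ and works over any imperfect residue field.

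\begin{Prop}\label{prop:K}
Let $k$ be a field of characteristic $p$, let $a\in k\setminus k^p$ and put $g(X,Z):=X^p-X+aZ^p$. There are a residual valued field $(K,v)$, containing $k$ as a field of representatives and with $0\neq vK\subseteq\mathbb{R}$, and some $y\in K$ such that
$$\{v(y-g(x,z))\mid x,z\in K\}$$
is a set of negative reals with supremum $0$.
\end{Prop}

\begin{proof}
Choose positive reals $\gamma_0,\gamma_1,\dots$, linearly independent over $\QQ$, such that for all even $N$,
$$\gamma_N/p<\gamma_{N+1}<\gamma_N\qquad\text{and}\qquad p^{N+3}\gamma_{N+2}<\gamma_{N+1}.$$
For even $N$, put $\varepsilon_N:=p^{N+1}\gamma_{N+1}$. Then $p^N\gamma_N<\varepsilon_N$ and $\varepsilon_{N+2}<\gamma_{N+1}$. Hence, $\varepsilon_N$ is the largest of the numbers $p^n\gamma_n$ with $n\ge N$, and $\varepsilon_N$ tends to $0$. Let $\Gamma$ be the $\QQ$-span of all $\gamma_n$, and $\Gamma_N$ the span of those with $n<N$.

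In $k((t^\Gamma))$, consider
$$s_n:=at^{-\gamma_n},\qquad y_m:=\sum_{n\ge m}s_n^{p^{n-m}},\qquad y:=y_0.$$
The supports are well-ordered, being sequences of negative reals tending to $0$. We have $y_m=s_m+y_{m+1}^p$. Thus, $E:=k(t^\Gamma)(y_0,y_1,\dots)$ is algebraic over $k(t^\Gamma)(y)$ and satisfies $E=E^pk$. Let $(K,v)$ be a maximal immediate algebraic extension of $E$. It is residual by Lemma \ref{lem:max}.

For even $N$, the elements
$$x_N:=\sum_{n<N}\sum_{i<n}s_n^{p^i}\qquad\text{and}\qquad z_N:=\sum_{n<N}t^{-\gamma_n/p}$$
of $k(t^{\Gamma_N})$ satisfy $g(x_N,z_N)=\sum_{n<N}s_n^{p^n}$. So
$$\eta_N:=y-g(x_N,z_N)$$
has value $-\varepsilon_N$. It remains to show that $v(y-g(x,z))<0$ for all $x,z\in K$.

Suppose that $v(y-g(x,z))\ge0$, and let $N$ be even. As $g$ is additive,
$$g(x-x_{N+2},\,z-z_{N+2})=\eta_{N+2}-(y-g(x,z))$$
has value $-\varepsilon_{N+2}$. By \eqref{eq:min}, $v(z-z_{N+2})\ge-\varepsilon_{N+2}/p>-\gamma_{N+1}/p$. Therefore,
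$$z-z_N=t^{-\gamma_N/p}+t^{-\gamma_{N+1}/p}+(z-z_{N+2})$$
has value $-\gamma_N/p$. The values $-p^{N+1}\gamma_{N+1}$ of $\eta_N$ and $-\gamma_N/p$ of $z-z_N$ are linearly independent modulo $\Gamma_N$. Hence, these two elements are algebraically independent over $k(t^{\Gamma_N})$, and so are $y$ and $z$. As $N$ is arbitrary, $y$ and $z$ are algebraically independent over $k(t^\Gamma)$. This is impossible, since $K$ is algebraic over $k(t^\Gamma)(y)$.
\end{proof}

\subsection{An imperfect $t$-henselian residue field}
Non-henselian $t$-henselian fields were first obtained in \cite{PZ78}, from a tower of places satisfying Hensel's Lemma in larger and larger degrees. This was refined in \cite{FJ15} and \cite{AJ18}. We adapt the idea to imperfect fields.

Call a valuation $u$ on $F$ \emph{$n$-residual} if it has a prolongation of residue degree $[F':F]$ to every extension $F'/F$ of degree at most $n$. By the fundamental inequality, $u$ is residual if and only if it is $n$-residual for all $n$. Being $n$-residual is preserved under composition and ultraproducts. It is also preserved under coarsening, since coarsening cannot decrease the residue degree.

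\begin{Lem}\label{lem:step}
Let $k$ be a field of characteristic $p$ and $n\ge1$. There is an algebraic extension $F$ of $k(t^{\QQ})$ with a valuation which is trivial on $k$, has residue field $k$, and is $n$-residual but not henselian.
\end{Lem}

\begin{proof}
Let $H$ be a maximal immediate algebraic extension of $E:=k(t^{\QQ})$, taken with the $t$-adic valuation. By Lemma \ref{lem:max}, $H$ is residual and separable over $E$. Fix a prime $\ell>\max\{p,n!\}$. Then $1+t$ is an $\ell$th power in $H$. It is not one in $E$, because the zeros of $1+s^m$ have multiplicity a power of $p$. Let $F$ be maximal among the intermediate fields in which $1+t$ is not an $\ell$th power. The valuation on $F$ is not henselian. As $X^\ell-(1+t)$ is irreducible over $F$, every proper finite extension of $F$ inside $H$ has degree divisible by $\ell$.

We claim that $H$ equals the henselization $F^h\subseteq H$. Otherwise, take $\alpha\in H\setminus F^h$. Since $H/F^h$ is immediate, Ostrowski's lemma shows that $\alpha$ has degree $p^r>1$ over $F^h$. The valuation has rank $1$, so $F$ is dense in $F^h$. Approximate the minimal polynomial of $\alpha$ by a monic polynomial over $F$. By continuity of roots and Krasner's lemma, a close enough approximation has a zero $\alpha'$ with $F^h(\alpha')=F^h(\alpha)$. Then $\alpha'\in H$ has degree $p^r$ over $F$, a contradiction.

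Now let $[F':F]\le n$. The normal hull of $F'/F$ has degree less than $\ell$, so it meets $H$ in $F$. As $H/F$ is separable, $F'$ and $H$ are linearly disjoint over $F$. The field $F'H$ is a henselization of $F'$, and $H$ is residual. Hence, the residue degree of $F'/F$ is $[F'H:H]=[F':F]$.
\end{proof}

\begin{Prop}\label{prop:k}
Let $k_1$ be a field of characteristic $p$ which is not algebraically closed. There is a $t$-henselian field $k\supseteq k_1$, neither henselian nor separably closed, such that every henselian valuation on every $L\equiv k$ is residual. It is perfect if and only if $k_1$ is.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:step}, we find fields $k_1\subseteq k_2\subseteq\cdots$ and $n$-residual, non-henselian valuations $w_n$ on $k_{n+1}$ whose places $k_{n+1}\to k_n\cup\{\infty\}$ are the identity on $k_n$. Put $k:=\bigcup_nk_n$. For fixed $n$, the compositions $w_n\circ\dots\circ w_{m-1}$ on the fields $k_m$, $m>n$, extend one another. They define a valuation $u_n$ on $k$ which is trivial on $k_n$ and has residue field $k_n$. We have $u_n=w_n\circ u_{n+1}$, so $u_n$ is not henselian. In particular, $k$ is not separably closed. If $k_1$ is perfect, then so are all $k_n$ and $k$. If $k_1=ku_1$ is imperfect, then so is $k$.

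Each $u_n$ is $n$-residual. Indeed, an extension $k'/k$ of degree $r\le n$ has the form $k\otimes_{k_m}k_m'$ for some $m>n$ and some extension $k_m'/k_m$ of degree $r$. A prolongation of $u_m$ to $k'$ is trivial on $k'_m$ and thus has residue field $k_m'$. Now use that $w_n\circ\dots\circ w_{m-1}$ is $n$-residual. Consequently, a non-principal ultraproduct of the $(k,u_n)$ is residual and non-trivially valued, so $k$ is $t$-henselian.

No $k_n$ is algebraically closed, since $k_1$ is a residue field of $k_n$. By Lemma \ref{lem:comp}, any henselian valuation on $k$ is comparable with each $u_n$. As $u_n$ is not henselian, it coarsens $u_n$. Since $\bigcup_n\OO_{u_n}=k$, the field $k$ is not henselian. Finally, let $w$ be a henselian valuation on some $L\equiv k$, and identify suitable ultrapowers $L^*$ and $k^*$. By the same argument, $w^*$ coarsens each $u_n^*$. So $w^*$ is $n$-residual for all $n$, and $w$ is residual by Lemma \ref{lem:res}(1).
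\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Let $(K,v)$, $a$, $g$ and $y$ be as in Proposition \ref{prop:K}. Applying Proposition \ref{prop:cut} to $\{(y-g(x,z))^{-1}\mid x,z\in K\}$ shows that $v$ is definable.

For characteristic $0$, choose a maximal valued field $(M,w)$ of characteristic $0$ with residue field $K$ and value group $\QQ$. To obtain one, adjoin a compatible system of roots of $p$ to the fraction field of a Cohen ring of $K$ and pass to a maximal immediate extension. Then $w$ is residual, and so is $\tilde v:=v\circ w$, which has residue field $k$. Lift $a$ and $y$ to $\tilde a,\tilde y\in\OO_w$, and consider
$$h(x,z):=\tilde y-(x^p-x+\tilde az^p)\qquad(x,z\in M).$$
If $x,z\in\OO_w$, then $\tilde v(h(x,z))=v(y-g(\bar x,\bar z))$, where the bar denotes residues in $K$. Otherwise, $w(h(x,z))<0$, because $a\notin K^p$ and the computation leading to \eqref{eq:min} applies to $w$. So the values $\tilde v(h(x,z))$ form a cofinal subset of the negative part of $\tilde vM$. By Proposition \ref{prop:cut}, $\tilde v$ is definable.

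(2) Apply (1) to an imperfect field $k$ as in Proposition \ref{prop:k}. As $k$ is neither henselian nor separably closed, we have $v=v_K$ and $\tilde v=v_M$. Hence, both $K$ and $M$ satisfy (1)--(3) of Theorem A. Proposition \ref{prop:transfer} with $t=p$ gives a $\emptyset$-definable non-trivial henselian valuation on $M$. For $K$, choose a family $\FF(K)$ as in Section \ref{sec:families} which contains $\OO_v$. Its members are non-trivial and comparable with $\OO_v$, which has rank $1$. Thus, $\OO_v=\bigcup\FF(K)$ is $\emptyset$-definable.
\end{proof}

The valuations in Theorem C are definable because an optimal approximation fails to exist. We do not know whether imperfection of the residue field alone suffices:

\begin{Q}\label{q}
Is there a henselian field $K$, not separably closed and with $Kv_K$ imperfect, on which no non-trivial henselian valuation is definable? Is $k((t^{\QQ}))$ such a field, for $k$ imperfect as in Proposition \ref{prop:k}?
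\end{Q}

By Theorem A, any such field satisfies (1)--(3). Our method for excluding definable valuations relies on Theorem \ref{thm:AKE}, and we know of no analogue of that theorem for imperfect residue fields and divisible value groups.

\begin{thebibliography}{AHJKN26}

\bibitem[AHJKN26]{AHJKN}
G.~Alecci, I.~Hadeg, F.~Jahnke, M.~Ketelsen and I.~Negrini, \emph{Definability via the tilting correspondence}, arXiv:2605.23466.

\bibitem[Ans25]{Ans25}
S.~Anscombe, \emph{On Lambda functions in henselian and separably tame valued fields}, arXiv:2505.07518.

\bibitem[AJ18]{AJ18}
S.~Anscombe and F.~Jahnke, \emph{Henselianity in the language of rings}, Ann. Pure Appl. Logic 169 (2018), 872--895.

\bibitem[AK14]{AK14}
S.~Anscombe and J.~Koenigsmann, \emph{An existential $\emptyset$-definition of $\mathbb{F}_q[[t]]$ in $\mathbb{F}_q((t))$}, J. Symb. Log. 79 (2014), 1336--1343.

\bibitem[AK16]{AK16}
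S.~Anscombe and F.-V.~Kuhlmann, \emph{Notes on extremal and tame valued fields}, J. Symb. Log. 81 (2016), 400--416.

\bibitem[EP05]{EP05}
A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[Feh15]{Feh15}
A.~Fehm, \emph{Existential $\emptyset$-definability of henselian valuation rings}, J. Symb. Log. 80 (2015), 301--307.

\bibitem[FJ15]{FJ15}
A.~Fehm and F.~Jahnke, \emph{On the quantifier complexity of definable canonical henselian valuations}, Math. Log. Q. 61 (2015), 347--361.

\bibitem[Hon14]{Hon14}
J.~Hong, \emph{Definable non-divisible Henselian valuations}, Bull. Lond. Math. Soc. 46 (2014), 14--18.

\bibitem[JK15]{JK15}
F.~Jahnke and J.~Koenigsmann, \emph{Definable henselian valuations}, J. Symb. Log. 80 (2015), 85--99.

\bibitem[JK17]{JK17}
F.~Jahnke and J.~Koenigsmann, \emph{Defining coarsenings of valuations}, Proc. Edinb. Math. Soc. 60 (2017), 665--687; arXiv:1501.04506.

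\bibitem[KRS24]{KRS}
M.~Ketelsen, S.~Ramello and P.~Szewczyk, \emph{Definable henselian valuations in positive residue characteristic}, J. Symb. Log., published online 2024; arXiv:2401.06884.

\bibitem[Koe04]{Koe04}
J.~Koenigsmann, \emph{Elementary characterization of fields by their absolute Galois group}, Siberian Adv. Math. 14 (2004), 16--42.

\bibitem[Kuh01]{Kuh01}
F.-V.~Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symb. Log. 66 (2001), 771--791.

\bibitem[Kuh10]{Kuh10}
F.-V.~Kuhlmann, \emph{A classification of Artin--Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. 54 (2010), 397--448.

\bibitem[Kuh16]{Kuh16}
F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016), 1--43.

\bibitem[Kuh25]{Kuh25}
F.-V.~Kuhlmann, \emph{On certain definable coarsenings of valuation rings and their applications}, arXiv:2512.06391.

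\bibitem[KP16]{KP16}
F.-V.~Kuhlmann and K.~Pal, \emph{The model theory of separably tame valued fields}, J. Algebra 447 (2016), 74--108.

\bibitem[PZ78]{PZ78}
A.~Prestel and M.~Ziegler, \emph{Model theoretic methods in the theory of topological fields}, J. Reine Angew. Math. 299/300 (1978), 318--341.

\end{thebibliography}

\end{document}
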